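\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\tl}{\tilde}
\newcommand{\cE}{\mathcal E}
\DeclareMathOperator{\artanh}{artanh}

\title{Concavity and the Extreme Values of the Minimax Error\\ for the Checkmark Function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $E_n(\alpha)$ be the error of best uniform approximation to $|x-\alpha|$ on $[-1,1]$ by polynomials of degree at most $n$. Dragnev, Legg and Orive showed that $E_n$ has $n-1$ V-shapes and, for odd $n$, a local maximum at $\alpha=0$. They conjectured that $E_n$ is concave outside the V-shapes and that this local maximum is absolute. Both parts of the conjecture are proved. More generally, for every $n$ the function $E_n$ is shown to have exactly $n$ local maxima and $n-1$ local minima in $(-1,1)$, and the values in each of these two sequences increase strictly toward the center of the interval. This also locates the absolute maximum for even $n$.
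\end{abstract}

\section{Introduction}

This paper concerns the way in which the error of polynomial approximation to the checkmark function $|x-\alpha|$ depends on the position $\alpha\in(-1,1)$ of its corner. Let $p_n(x;\alpha)$ be the minimax polynomial of degree at most $n$, and let
\[
E_n(\alpha):=\max_{-1\le x\le1}\big|\,p_n(x;\alpha)-|x-\alpha|\,\big|.
\]

Bernstein \cite{B1,B2} proved that $nE_n(\alpha)\to\sigma\sqrt{1-\alpha^2}$, where $\sigma=0.28\ldots$. For fixed $n$ the graph of $E_n$ oscillates, and this limit does not decide how neighboring peaks compare. The fixed degree problem was taken up by Dragnev, D.~Legg and Townsend \cite{DLT} and by Dragnev, A.~Legg and Orive \cite{DLO}. Related questions for truncated powers arise in the work of Garmanova and Sheipak on Sobolev embedding constants \cite{GS1,GS2}, where the $L^2$ case can be treated by explicit formulas.

Since $E_1(\alpha)=(1-\alpha^2)/2$, we assume $n\ge2$. A \emph{V-shape} is a maximal closed interval on which $E_n$ is first linear and decreasing, then linear and increasing. The turning point is its \emph{tip}. We shall use the following results of \cite{DLT} and \cite[Sections 1--4]{DLO}.

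\begin{itemize}
\item[(A)] $E_n$ is even and continuous, tends to $0$ at $\pm1$, and satisfies $E_n(\alpha)=p_n(\alpha;\alpha)$. It has exactly $n-1$ V-shapes, with tips $\tau_1<\dots<\tau_{n-1}$, and is $C^1$ away from the tips. The tips are the values of $\alpha$ for which there are $n+3$ alternation points $-1=y_0<\dots<y_{n+2}=1$. At the $k$-th tip, $\tau_k=y_{k+1}$.
\item[(B)] The complement of the V-shapes consists of open intervals $I_1<\dots<I_n$, which we call \emph{arches}. For $\alpha\in I_k$ the alternation points are $-1=x_0<\dots<x_{n+1}=1$, with $x_k=\alpha$, and the error curve $p_n(x;\alpha)-|x-\alpha|$ has nonzero slope at $x=\pm1$. On $I_k$ the quantities $E_n$, $x_j$ and the coefficients of $p_n$ are analytic in $\alpha$.
\item[(C)] At the left endpoint of the $k$-th V-shape, the error curve is a rescaled copy of the error curve at $\tau_k$ restricted to $[y_1,y_{n+2}]$. At the right endpoint it is a rescaled copy of the restriction to $[y_0,y_{n+1}]$. As $\alpha$ approaches either endpoint from the adjacent arch, $p_n$ and the alternation points converge to those of this copy.
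\end{itemize}

It is also proved in \cite{DLO} that for odd $n$ the function $E_n$ has a local maximum at $0$, as Shekhtman had conjectured. The stronger conjecture posed there is that $E_n$ is concave on every arch, and that for odd $n$ the maximum at $0$ is absolute.

In Section 2 we prove that $E_n''<0$ on every arch, so that $I_k$ contains a single local maximum, of height $M_k=M_{n+1-k}$. The rest of the paper leads to Theorem \ref{main}, which states that for every $n$
\[
M_1<M_2<\dots<M_{\lceil n/2\rceil},\qquad
E_n(\tau_1)<E_n(\tau_2)<\dots<E_n(\tau_{\lfloor n/2\rfloor}).
\]
Section 3 contains the necessary counts of zeros. The device of counting zeros of the difference of two error curves comes from \cite{DLO}. In Section 4 neighboring arches are compared by running two motions of alternation points at different speeds. That argument does not reach the central arch for odd $n$, which is treated in Section 5 by means of Christoffel functions.

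\section{Motion of the alternation points and concavity}

We follow the alternation points along an arch, much as one does for Zolotarev polynomials in proofs of V.~A.~Markov's inequality (see \cite{Sh}). All counts of zeros rest on the following consequence of Rolle's theorem.

\begin{lemma}\label{rolle}
Let $\mathbb R$ be partitioned into $\nu$ intervals, on each of which $F$ is a polynomial. Suppose these polynomials have the same $r$-th derivative, a nonzero polynomial of degree $d$. Then $F$ has at most $d+r\nu$ zeros, counted with multiplicity.
\end{lemma}
\begin{proof}
Each differentiation loses at most one zero on each interval.
\end{proof}

For $\alpha\in I_k$ introduce the variable $X=(x-\alpha)/E_n(\alpha)$ and the normalized error
\[
g(X):=\frac{p_n(x;\alpha)-|x-\alpha|}{E_n(\alpha)}=P(X)-|X|.
\]
Let $A=X_0<\dots<X_{n+1}=B$ be the alternation points in this variable. Then
\begin{equation}\label{scale}
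X_k=0,\qquad g(X_j)=(-1)^{j-k},\qquad E_n=\frac2{B-A},\qquad \alpha=-\frac{A+B}{B-A}.
\end{equation}
Write the coefficient of $X^n$ in $P$ as $(-1)^{n-k}t$. The reflection $\alpha\mapsto-\alpha$ maps $I_k$ onto $I_{n+1-k}$ and changes the sign of $t$.

As there are at least four alternation points, $P''\not\equiv0$. By Lemma \ref{rolle}, $g'$ has at most $\deg P$ zeros, and $n-1$ of them are the $X_j$ with $1\le j\le n$, $j\ne k$. Comparing the signs of $g'$ at $A,B$ and at $\mp\infty$, we find one more zero $w$ when $t\neq0$, with
\[
w<A\ \text{ if } t<0,\qquad w>B\ \text{ if } t>0.
\]
If $t=0$, then $\deg P=n-1$. In all cases the zeros found are simple, there are no others, and $g'(0-)>0>g'(0+)$.

At a tip, $g'$ has $n$ zeros at alternation points, so $\deg P=n$ and the last sentence holds there too. By (C), it follows that at the right end of $I_k$, $k<n$, the parameter $t$ has a negative limit and $A-w\to0$. By reflection, $t$ changes sign on $I_k$ whenever $2\le k\le n-1$.

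Put
\[
q(X):=(-1)^{n-k}\prod_{j=1}^n(X-X_j),\qquad \phi(X):=-\frac{q(X)}{g'(X)}.
\]
The function $\phi$ extends continuously to $\mathbb R\setminus\{w\}$. Its only zero is $X=0$, and it is positive on the rest of $[A,B]$.

Differentiating $g(X_j)=\pm1$ in $\alpha$ shows that $\partial P/\partial\alpha$ vanishes at $X_1,\dots,X_n$, so it equals $t'(\alpha)q$. The same differentiation at the endpoints gives $A'=t'\phi(A)$ and $B'=t'\phi(B)$. By the last formula in \eqref{scale}, $t'\ne0$. We may therefore use $t$ as the parameter. With a dot for $d/dt$, and differentiating also the equations for the critical points, we get
\begin{equation}\label{flow}
\dot P=q,\qquad \dot X_j=\phi(X_j)\quad(0\le j\le n+1),\qquad \dot w=-\frac{q'(w)}{g''(w)}.
\end{equation}
In particular $\dot\alpha=-2(B\dot A-A\dot B)/(B-A)^2<0$.

\begin{lemma}\label{convex}
The function $\phi$ is convex on $[A,B]$.
\end{lemma}
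\begin{proof}
Otherwise there is an affine function $\Lambda$ such that $\phi-\Lambda$ has the strict signs $-,+,-$ at three increasing points of $[A,B]$. Let
\[
H:=q+\Lambda g'=(\Lambda-\phi)g'.
\]
On both half-lines, $H''$ is the polynomial $(q+\Lambda P')''$, of degree at most $n-2$. Since $(XP')''\not\equiv0$, a small change in the slope of $\Lambda$ ensures that $H''\not\equiv0$ and, if $t\neq0$, that the slope is not $-1/(nt)$. By Lemma \ref{rolle}, $H$ has at most $n+2$ zeros. The factor $g'$ supplies $n-1$ of them, so $\phi-\Lambda$ has at most three.

If $t=0$, then $\phi$ grows quadratically to $+\infty$ in both directions, and $\phi-\Lambda$ has four zeros. If $t<0$, then $\phi(w+)=+\infty$, so $\phi-\Lambda$ has three zeros between $w$ and the last of our three points. Moreover $\phi(w-)=-\infty$ and $\phi(X)\sim-X/(nt)$ as $X\to\pm\infty$. Hence $\phi-\Lambda$ tends to $+\infty$ in one of the two directions, and either alternative gives a fourth zero. The case $t>0$ is symmetric.
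\end{proof}

We write $F[x,y]=(F(y)-F(x))/(y-x)$ for divided differences.

\begin{theorem}\label{concave}
On every arch, $E_n''(\alpha)<0$. Each $I_k$ contains exactly one critical point $\alpha_k$ of $E_n$. The points $\alpha_1,\dots,\alpha_n$ are all the local maxima of $E_n$ in $(-1,1)$, and the tips are all the local minima.
\end{theorem}
\begin{proof}
Let $Y$ be $A$ or $B$. From \eqref{flow} and $q=-\phi g'$,
\[
\frac d{dt}\log|q(Y)|=\sum_{j=1}^n\phi[X_j,Y],\qquad
\frac d{dt}\,g'(Y)=q'(Y)+g''(Y)\phi(Y)=-\phi'(Y)g'(Y).
\]
Thus the ratio $\omega:=\phi(B)/\phi(A)$ satisfies
\[
\frac{\dot\omega}{\omega}=\phi'(B)-\phi'(A)+\sum_{j=1}^n\big(\phi[X_j,B]-\phi[X_j,A]\big)>0.
\]
Indeed, every difference is nonnegative by Lemma \ref{convex}, and the one with $j=k$ is positive. Using \eqref{scale} and $\dot B=\omega\dot A$, we obtain
\begin{equation}\label{slope}
E_n'(\alpha)=\frac{\omega-1}{B-A\omega},\qquad
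\frac d{dt}E_n'(\alpha)=\frac{(B-A)\dot\omega}{(B-A\omega)^2}>0.
\end{equation}
Since $\dot\alpha<0$, this gives $E_n''<0$. By (A), $E_n$ increases near the left end of each arch and decreases near the right end. The remaining assertions follow.
\end{proof}

From now on $M_k:=E_n(\alpha_k)$.

\section{Sign changes and the tips of the V-shapes}

By a \emph{broken polynomial} with \emph{corner} $a$ we mean a real polynomial plus a nonzero multiple of $|x-a|$. Suppose $G$ is such a function, with leading term $c_nx^n\ne0$, and $G'$ has $n$ distinct zeros $\xi_1,\dots,\xi_n\ne a$. Define
\[
\Phi(x):=\frac{nc_n(x-a)\prod_{i=1}^n(x-\xi_i)}{G'(x)}.
\]
The first lemma traps $\Phi$ between two quadratics.

\begin{lemma}\label{trap}
\textup{(a)} Let $v$ be the first zero of $G'$ to the right of $a$, and suppose there are other zeros on both sides of $a$. Then $\Phi(x)/((x-a)(x-v))$ decreases on $(-\infty,a)$, has values in $(0,1)$ there, and exceeds $1$ on $(v,\infty)$.

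\textup{(b)} Let $u$ be the last zero of $G'$ to the left of $a$, and suppose there are other zeros on both sides of $a$. Then $\Phi(x)/((x-a)(x-u))$ increases on $(-\infty,u)$, exceeds $1$ there, and has values in $(0,1)$ on $(a,\infty)$.
\end{lemma}
\begin{proof}
The reciprocal of the quotient in (a) is $h=G'/\Omega$, where $\Omega=nc_n\prod_{\xi_i\ne v}(x-\xi_i)$. Apply Lemma \ref{rolle} with $r=1$ to $G'-\gamma\Omega=(h-\gamma)\Omega$. For $\gamma\ne1$ there are at most $n$ zeros, so $h$ takes the value $\gamma$ at most once on $\mathbb R\setminus\{a\}$. For $\gamma=1$ the function is not piecewise constant, because it jumps at $a$ and has zeros on both sides of $a$. Its derivative has degree at most $n-3$, so $h$ omits the value $1$.

Now $h(v)=0$ and $h(\pm\infty)=1$. Being injective, $h$ increases on $(a,\infty)$ and takes there every value in $[0,1)$. Hence on $(-\infty,a)$ it increases from $1$. This proves (a), and reflecting this description of $h$ gives (b).
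\end{proof}

We say that $F$ \emph{alternates} at $z_1<\dots<z_K$ if the numbers $(-1)^iF(z_i)$ are all $\ge0$ or all $\le0$. A nonzero polynomial that does so has at least $K-1$ zeros in $[z_1,z_K]$, counted with multiplicity.

\begin{lemma}\label{count}
Let $D=G-\tl G$ be the difference of two broken polynomials. Suppose its polynomial part has degree at most $r$ and $D''\not\equiv0$ off the corners. Then $D'$ alternates at no more than $r+4$ points different from the corners.
\end{lemma}
\begin{proof}
The corners divide the points into at most three groups. By the mean value theorem, the convex hull of a group of $K$ points contains at least $K-2$ zeros of $D''$. This polynomial has at most $r-2$ zeros.
\end{proof}

Points of alternation will be produced as follows. Let $G,\tl G$ be affine copies of error curves at tips or in arches, with distinct corners and alternation points $x_0<\dots<x_K$ and $\tl x_0<\dots<\tl x_K$. Normalize them so that $G(x_j)=\tl G(\tl x_j)=(-1)^j$. A \emph{chain} runs through the indices $0,\dots,K$ along one of the two lists. At an index $0<j<K$ it may \emph{switch} from $x_j$ to $\tl x_j$ if $x_j\le\tl x_j$, or from $\tl x_j$ to $x_j$ if $\tl x_j\le x_j$. All its points must lie in $[x_0,x_K]\cap[\tl x_0,\tl x_K]$. At such points
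\[
(-1)^jD(x_j)\ge0\ge(-1)^jD(\tl x_j),
\]
so $D$ alternates along the chain. Each step of positive length therefore contains an interior point at which $D'$ has the weak sign prescribed for $D$ at the end of the step. At a switch with $x_j=\tl x_j$, either $D'(x_j)=0$, or $x_j$ is a corner at which $D'$ changes sign strictly. We then use $x_j$ itself or a nearby point. Consequently:
\begin{equation}\label{chain}
\parbox{0.86\textwidth}{\emph{A chain with $\nu$ switches yields $K+\nu$ interior points at which $D'$ alternates. The first sign is $-$ if the chain starts at $x_0$, and $+$ if it starts at $\tl x_0$.}}
\end{equation}
Switches occur at distinct indices, with one exception. If $x_j=\tl x_j$ is the corner of $G$, we allow the double switch $\tl x_j,x_j,\tl x_j$. Statement \eqref{chain} remains true, since $(-1)^jD'$ changes there from positive to negative.

\begin{lemma}\label{tips}
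Let $2\le 2k<n$, let $y_j$ be the alternation points at the tip $\tau=\tau_k$, and let $\tl y_j=-y_{n+2-j}$ be those at $\tau_{n-k}=-\tau$. Then $y_j<\tl y_j$ for $1\le j\le n+1$. Moreover, the function $\Phi$ of the error curve at $\tau$ satisfies $\Phi(-1)<\Phi(1)$.
\end{lemma}
\begin{proof}
Normalize the error curve $G$ as above, and let $\tl G(x)=(-1)^nG(-x)$. Then $D$ is even or odd, $D(\pm1)=0$, and its polynomial part has degree at most $n-1$. If $D$ were piecewise linear, it would have at most one zero in $(-1,1)$. But it vanishes in both $[y_1,y_2]$ and $[y_3,y_4]$. So $D''\not\equiv0$, and $D'$ alternates at no more than $n+3$ points. By \eqref{chain}, no chain has two switches. Hence the numbers $\tl y_j-y_j$, $1\le j\le n+1$, are nonzero and of one sign.

With $v=y_{k+2}$, Lemma \ref{trap}(a) gives
\begin{equation}\label{phipm}
\Phi(-1)-\Phi(1)<(1+\tau)(1+v)-(1-\tau)(1-v)=2(\tau+v).
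\end{equation}
Suppose that $\tl y_j<y_j$ for all these $j$. A chain from $\tl y_0$ with one switch uses up all $n+3$ points, so $D'(-1)>0$. This means $|G'(-1)|<|G'(1)|$. Also
\[
\prod_{j=1}^{n+1}(1+y_j)>\prod_{j=1}^{n+1}(1+\tl y_j)=\prod_{j=1}^{n+1}(1-y_j).
\]
By the definition of $\Phi$ we get $\Phi(-1)>\Phi(1)$, and then \eqref{phipm} gives $\tl y_{n-k}=-v<\tau$. Thus $D$ alternates in $[-1,\tau]$ at $\tl y_0,\dots,\tl y_{n-k}$, and when $n=2k+1$ we may append $y_{k+1}=\tau$. In either case there are at least $n/2+2$ points, so $D''$ has at least $n/2-1$ zeros in $(-1,\tau)$. As $\tau<0$, parity gives $n-2$ zeros in all, although $\deg D''\le n-3$.

Therefore $y_j<\tl y_j$. Finally, $\tau+v\le y_{k+1}+y_{n+1-k}=y_{k+1}-\tl y_{k+1}<0$, and \eqref{phipm} gives the second assertion.
\end{proof}

If $t=0$ at a point of $I_k$, then $p_n=p_{n-1}$ has $(n-1)+3$ alternation points. By (A), that point is the $(k-1)$-st tip of $E_{n-1}$.

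\begin{corollary}\label{negt}
If $2k\le n$, then $t<0$ at $\alpha_k$.
\end{corollary}
\begin{proof}
We know that $t<0$ near the right end of $I_k$, so we may assume that $t$ vanishes somewhere in $I_k$. At that point $\phi$ is a positive multiple of the function $\Phi$ formed in degree $n-1$. Since $2(k-1)<n-1$, Lemma \ref{tips} gives $\phi(A)<\phi(B)$, and so $E_n'>0$ by \eqref{slope}. Hence $\alpha_k$ lies farther right, where $t<0$.
\end{proof}

\section{Comparison of neighboring arches}

Since $M_{k+1}=M_{n-k}$, we may compare $I_k$ with $I_{n-k}$. The right ends of these arches come from the mirror tips $\pm\tau_k$, where Lemma \ref{tips} orders the alternation points. We show that enough of this ordering can be maintained as both parameters move left.

\begin{proposition}\label{compare}
Let $k\ge1$ and $n\ge2k+2$. There is $\varepsilon>0$ with the following property. For every $\alpha\in I_k$ with $\alpha\le\alpha_k$ and $t(\alpha)<0$, there is $\tl\alpha\in I_{n-k}$ with $t(\tl\alpha)<0$ and
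\[
E_n(\tl\alpha)\ge(1+\varepsilon)E_n(\alpha).
\]
In particular, $M_k<M_{k+1}$.
\end{proposition}
\begin{proof}
Where $t<0$, use the parameter $s=-\frac1n\log|t|$, which increases as $\alpha$ decreases. The function $\Phi$ of $g$ is $n|t|(X-w)\phi(X)$, so \eqref{flow} becomes
\begin{equation}\label{flows}
\frac{dX_j}{ds}=V(X_j),\quad \frac{dw}{ds}=-\Phi(w)S,\qquad\text{where}\quad
V(X)=\frac{\Phi(X)}{X-w},\quad S=\sum_{j=1}^n\frac1{X_j-w}.
\end{equation}
On $I_{n-k}$ replace the normalized error $g(X)$ by $\tl g(X)=g(X/(1+\varepsilon))$. Mark all quantities belonging to $\tl g$ by a tilde, and let $e^{-n\tl s}$ be the modulus of its leading coefficient. Equations \eqref{flows} are invariant under dilation, so they hold for $\tl g$. Since $t$ changes sign on $I_{n-k}$, the parameter $\tl s$ runs to $+\infty$. Denote the corners and two adjacent alternation points by
\[
a=X_k,\qquad v=X_{k+1},\qquad \tl u=\tl X_{n-k-1},\qquad \tl a=\tl X_{n-k}.
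\]

For $\varepsilon=0$, the parameters $s,\tl s$ have the same limit at the right ends of the two arches. In that limit, (C) and Lemma \ref{tips} give
\[
\tl B-\tl X_j<B-X_j\quad(0\le j\le n),\qquad \tl B-\tl w<B-w,\qquad \tl B-\tl u<B-v.
\]
The last inequality uses $n-k-1\ge k+1$. By continuity we can fix $s_1$, smaller than the value of $s$ at $\alpha_k$, and then $\varepsilon>0$, so that these inequalities hold at $s=\tl s=s_1$. Let $\theta$ be the value of $(\tl B-\tl a)/(B-a)$ there. Call a pair $(s,\tl s)$ \emph{admissible} if $\tl s\geq s_1$ and
\begin{itemize}
\item[(i)] $\tl s\le s$;
\item[(ii)] $\tl B-\tl X_j\le B-X_j$ for $0\le j\le k$;
\item[(iii)] $\tl B-\tl w\le B-w$;
\item[(iv)] $\tl B-\tl a\le\theta(B-a)$.
\end{itemize}
Condition (ii) for $j=0$ is the desired inequality. The admissible pairs with $s$ at most a given value form a compact set containing $(s_1,s_1)$. By considering a pair with the largest $s$ in this set, we see that it suffices to prove the following claim.

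\emph{For every admissible pair there is $c\in[0,1)$ such that $(s+\eta,\tl s+c\eta)$ is admissible for all small $\eta>0$.}

Condition (i) is automatically preserved. For each of (ii)--(iv) that holds with equality, we check that the right side has a strictly larger derivative in $\eta$ than the left side. Translate $\tl g$ so that $\tl B=B$ at the given pair.

By Lemma \ref{convex}, $(B-v)/(B-a)$ is nondecreasing in $s$, and $(\tl B-\tl u)/(\tl B-\tl a)$ is nonincreasing in $\tl s$. With (iv), this shows that $(\tl B-\tl u)/(B-v)$ is at most its initial value. Hence
\[
w\le\tl w,\qquad a<v<\tl u<\tl a<B.
\]
Put $Q(X)=(X-a)(X-v)$ and $\tl Q(X)=(X-\tl a)(X-\tl u)$. Lemma \ref{trap}(a) applies to $g$, and Lemma \ref{trap}(b) applies to $\tl g$. In particular
\begin{equation}\label{atB}
\frac{V(B)}{B-a}>\frac{B-v}{B-w},\qquad \frac{\tl V(B)}{B-\tl a}<\frac{B-\tl u}{B-\tl w}.
\end{equation}
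The left sides are the logarithmic derivatives of $B-a$ and $\tl B-\tl a$. Thus (iv) is preserved whenever $c\le(B-\tl w)/(B-w)$. If (ii) holds with equality at $X=X_j=\tl X_j$, then $\tl w<X\le a$, and we need
\begin{equation}\label{need}
c\,\tl V[X,B]<V[X,B].
\end{equation}

\emph{Case 1: $w<\tl w$.} Lemma \ref{trap} gives $\Phi(X)\le Q(X)$ and $\Phi(B)>Q(B)$, and the opposite inequalities for $\tl\Phi,\tl Q$. Therefore
\[
V[X,B]>\frac{X-z}{X-w},\qquad \tl V[X,B]<\frac{X-\tl z}{X-\tl w},
\]
where
\[
z=w+\frac{Q(w)}{B-w}=a+v-B+\frac{Q(B)}{B-w},
\]
and $\tl z$ is defined in the same way from $\tl Q,\tl w$. The first expression increases with the roots of $Q$, and the second increases with $w$. So $z<\tl z$, and also $\tl w<\tl z<B$. Take $c=(\tl z-\tl w)/(\tl z-w)\in(0,1)$. The function $(X-\tl w)/(X-w)$ is increasing for $X>w$ and equals $c$ at $\tl z$. It follows that $c\le(B-\tl w)/(B-w)$ and
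\[
c\,\frac{X-\tl z}{X-\tl w}\le\frac{X-\tl z}{X-w}<\frac{X-z}{X-w}.
\]
This gives \eqref{need}. Condition (iii) is strict in this case.

\emph{Case 2: $w=\tl w$.} If all inequalities in (ii) are strict, then $c=0$ works, since $B-w$ is strictly increasing. So let $X_i=\tl X_i$ for some $i\le k$. We first show that
\begin{equation}\label{allnodes}
X_l\le\tl X_l\qquad(1\le l\le n).
\end{equation}
Let $D=(-1)^kg-(-1)^{n-k}\tl g$. Then $D'(w)=D(X_i)=D(B)=0$. If $D''\equiv0$, then $D=0$ to the left of $a$. The jumps of $D'$ at $a$ and $\tl a$ have moduli $2$ and $2/(1+\varepsilon)$, so $D$ would be strictly monotone on $[a,B]$, which is impossible. Thus Lemma \ref{count} applies.

Suppose $\tl X_l<X_l$ for some $l$, necessarily with $l>k$. If $i\ge1$, take the chain from $\tl X_0$ with switches at $i,k,l$. If $i=0$, take the chain from $X_0$ with switches at $k,l$, and put $w$ in front of the points given by \eqref{chain}. Either way $D'$ alternates at $n+4$ points, with first sign $+$. If $\tl s=s$, the leading terms in $D$ cancel, and this contradicts Lemma \ref{count}. If $\tl s<s$, then
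\[
D'(X)\sim n\big(e^{-ns}-e^{-n\tl s}\big)|X|^{n-1}<0\qquad(X\to-\infty).
\]
This adds one more point, again contradicting Lemma \ref{count}. So \eqref{allnodes} holds, and consequently $\tl S\le S$.

Now take $c=\Phi(w)/\tl\Phi(w)$. As $0<\Phi(w)<Q(w)<\tl Q(w)<\tl\Phi(w)$, we have $0<c<1$. So (iv) is preserved, and \eqref{atB} gives $c\tl V(B)<V(B)$. For $w<X\le a$, the monotonicity in Lemma \ref{trap} yields
\[
\frac{\Phi(X)}{\Phi(w)}\le\frac{Q(X)}{Q(w)}\le\frac{\tl Q(X)}{\tl Q(w)}\le\frac{\tl\Phi(X)}{\tl\Phi(w)}.
\]
That is, $V(X)\le c\tl V(X)$, and \eqref{need} follows. Finally,
\[
c\big(\tl V(B)+\tl\Phi(w)\tl S\big)<V(B)+\Phi(w)S,
\]
so (iii) is preserved. This proves the claim. By Corollary \ref{negt} we may take $\alpha=\alpha_k$, which gives $M_k<M_{n-k}=M_{k+1}$.
\end{proof}

\section{The central arch and the absolute maximum}

One comparison remains. Until Theorem \ref{main}, let
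\[
n=2m+1,\qquad N=2m,\qquad \cE:=E_N(0)=E_n(0)=M_{m+1}.
\]
We must show that $M_m<\cE$. The next lemma says that a counterexample could not lie too close to the origin.

\begin{lemma}\label{location}
If $m\ge2$ and $M_m\ge\cE$, then $|\alpha_m|>4/(3N)$.
\end{lemma}
\begin{proof}
Let $G$ be the error curve at $\alpha_m<0$, normalized by $G(x_j)=(-1)^j$. We first show that $\sum_{j=1}^nx_j<0$. Put $\tl G(x)=G(-x)$, $\tl x_j=-x_{n+1-j}$ and $\delta_j=\tl x_j-x_j=\delta_{n+1-j}$. By Corollary \ref{negt}, the polynomial part of $D=G-\tl G$ has degree $n$, and the even function $D'$ is positive for large $|x|$. It alternates at no more than $n+4$ points. We claim that
\begin{equation}\label{art}
\sum_{j=1}^n(\artanh\tl x_j-\artanh x_j)=\log\prod_{j=1}^n\frac{1-x_j}{1+x_j}>0.
\end{equation}
By \eqref{slope}, $\phi(A)=\phi(B)$, so the product equals $|G'(1)/G'(-1)|$. This proves \eqref{art} if $D'(-1)>0$. If $D'(-1)\le0$, then all $\delta_j$, $1\le j\le n$, are positive, which also proves it. Indeed, otherwise a chain from $\tl x_0$ with one switch gives $n+2$ points with first and last sign $+$, and we could add $\pm1$ and two distant points.

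Let $i\ge1$ be the least index with $\delta_i\ge0$. By \eqref{art} and symmetry, $i\le m+1$. Then $\delta_j\ge0$ for all $i\le j\le n+1-i$. Otherwise the chain from $x_0$ with switches at $i,j,n+1-i$, together with a distant point on the left, would give $n+5$ points. For these inner indices, $x_j$ and $\tl x_j$ lie in $[x_i,-x_i]$. For the other indices $1\le j\le n$, we have $\delta_j<0$, and the segment between $x_j$ and $\tl x_j$ lies outside $[x_i,-x_i]$. By the mean value theorem, the sum in \eqref{art} is at most $(1-x_i^2)^{-1}\sum\delta_j$. Hence $\sum x_j=-\frac12\sum\delta_j<0$.

By \eqref{flow}, the points $X_j$ are nondecreasing as $\alpha$ moves left in an arch. By (C), they keep their positions, with indices lowered by one, in passing from the left end of $I_{m+1}$ to the right end of $I_m$. So $X_j(\alpha_m)\ge X_{j+1}(0)$ for $1\le j\le n$. Summing, and using symmetry at $\alpha=0$, we get
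\[
\frac{n|\alpha_m|}{M_m}>\sum_{j=1}^n\frac{x_j-\alpha_m}{M_m}\ge\sum_{j=2}^{n+1}\frac{x_j(0)}{\cE}=\frac{1+x_n(0)}{\cE}.
\]

Finally, $x_n(0)\ge\cos(\pi/N)$. If not, let $G_0$ be the error curve at $\alpha=0$, with $G_0(1)=1$, and let $T_N$ be the Chebyshev polynomial. Then $G_0-T_N$ alternates at the $m+3$ points $x_{m+1}(0),\dots,x_n(0),\cos(\pi/N),1$ of $[0,1]$. There it is a combination of $1,x,x^2,x^4,\dots,x^{2m}$ with nonzero coefficient of $x$. By Descartes' rule it has at most $m+1$ zeros in $[0,1]$, a contradiction. Since $N\ge4$, we conclude that $|\alpha_m|>(1+2^{-1/2})/(N+1)>4/(3N)$.
\end{proof}

To estimate $E_n$ away from the origin we use the Christoffel functions of a probability measure $\nu$ on the unit circle,
\[
\lambda_d(\nu,a):=\inf\Big\{\int|U|^2d\nu:\ U\in\mathbb C[\zeta],\ \deg U\le d,\ U(a)=1\Big\}\le1.
\]
We need three classical facts; see \cite[Sections 2.2 and 3.2]{Si}. Let $\nu$ have infinite support, let $\varphi_m,\psi_m$ be its orthonormal and second kind polynomials, and let $\varphi_m^*,\psi_m^*$ be their reversed polynomials. Then, for $|\zeta|<1$,
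\begin{equation}\label{opuc}
\varphi_m^*\psi_m+\varphi_m\psi_m^*=2\zeta^m,\qquad
|\varphi_m^*|^2-|\zeta\varphi_m|^2=\frac{1-|\zeta|^2}{\lambda_m(\nu,\zeta)},
\end{equation}
and there are probability measures $\nu_\pm$ on the circle such that
\[
F_\pm(\zeta):=\frac{\psi_m^*\pm\zeta\psi_m}{\varphi_m^*\mp\zeta\varphi_m}=1+2\sum_{j\ge1}\zeta^j\int e^{-ij\theta}d\nu_\pm(\theta).
\]
Below we write $\rho=e^{-y}$, $y_0=1/N$ and $\rho_0=e^{-y_0}$, and we use the weight
\[
dW:=\frac2\pi\,\frac{\rho^N}{1+\rho^2}\,d\rho\quad(0<\rho<1),\qquad\text{that is,}\qquad
dW=\frac{e^{-Ny}}{\pi\cosh y}\,dy\quad(y>0).
\]

\begin{lemma}\label{lower}
For every probability measure $\nu$ on the circle, $\int\lambda_m(\nu,\rho^2)\,dW\le\cE$. Moreover, $\pi N\cE>\frac34-N^{-2}$.
\end{lemma}
\begin{proof}
The quantity $\lambda_m(\nu,\rho^2)$ is concave in $\nu$ and invariant under reflection of $\nu$ in the real axis. Averaging, and mixing in an arbitrarily small multiple of Lebesgue measure, we may assume that $\nu$ is symmetric with infinite support. Then $\varphi_m,\psi_m$ have real coefficients. Let $\mu=(\nu_+-\nu_-)/2$ and $b_j=\int\cos j\theta\,d\mu$. By \eqref{opuc}, for $0<r<1$,
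\[
\sum_{j\ge1}b_jr^j=\frac{F_+(r)-F_-(r)}4=\frac{r^{m+1}}{1-r^2}\,\lambda_m(\nu,r).
\]
So $\mu$ annihilates cosine polynomials of degree at most $m$, including $p_N(\sin\frac\theta2;0)$, and its total variation is at most $1$. From $|\sin\frac\theta2|=\frac2\pi-\frac4\pi\sum_{j\ge1}\frac{\cos j\theta}{4j^2-1}$ we obtain
\[
\cE\ge\frac4\pi\sum_{j\ge1}\frac{b_j}{4j^2-1}
=\frac2\pi\int_0^1\frac{1-\rho^2}{\rho^2}\sum_{j\ge1}b_j\rho^{2j}\,d\rho=\int\lambda_m(\nu,\rho^2)\,dW.
\]

Now let $\nu$ be the Poisson measure of the point $\rho_0^2$. The Cauchy--Schwarz inequality for the Taylor series of $U(\zeta)/(1-\rho_0^2\zeta)$ gives
\[
\lambda_m(\nu,\rho^2)\ge\frac{(1-\rho^4)(1-\rho_0^4)}{(1-\rho^2\rho_0^2)^2}
=1-\frac{\sinh^2(y-y_0)}{\sinh^2(y+y_0)}\ge\frac{4yy_0}{(y+y_0)^2}.
\]
Since $1/\cosh y\ge1-y^2/2$, it follows that
\[
\pi N\cE\ge\int_0^\infty\frac{4xe^{-x}}{(1+x)^2}\,dx-\frac1{N^2}=8\delta-4-\frac1{N^2}.
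\]
Here $\delta=\int_0^\infty e^{-x}(1+x)^{-1}dx=0.5963\ldots$ is the Euler--Gompertz constant, and $8\delta-4>3/4$.
\end{proof}

\begin{proposition}\label{upper}
Let $z=(1-\sqrt{1-\alpha^2})/2$ and $\gamma=z-\frac32z^2$. Then
\[
E_n(\alpha)\le(1-\gamma)\,\cE+\frac{\gamma+1/4}{\pi N^3}.
\]
\end{proposition}
\begin{proof}
Write $\alpha=\cos\theta_0$ with $0<\theta_0<\pi$, and put $\zeta=e^{i\theta}$, $\zeta_0=e^{i\theta_0}$. By duality there is an even real measure $\mu$ on the circle, of total variation $1$, that annihilates trigonometric polynomials of degree at most $n$ and satisfies $\int|\cos\theta-\alpha|\,d\mu=E_n(\alpha)$. Let $\nu=|\mu|$. For $j\ge2$, the coefficient of $\cos j\theta$ in $|\cos\theta-\alpha|$ is
\[
\frac2{\pi j}\left(\frac{\sin(j-1)\theta_0}{j-1}-\frac{\sin(j+1)\theta_0}{j+1}\right)
=\frac2\pi\operatorname{Im}\int_0^1(\rho\zeta_0)^j\,\frac{(1-\rho)(1-\rho\zeta_0^2)}{\rho^2\zeta_0}\,d\rho.
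\]
Consequently
\[
E_n(\alpha)\le\frac2\pi\int_0^1\frac{(1-\rho)|1-\rho\zeta_0^2|}{\rho^2}\,|C(\rho\zeta_0)|\,d\rho,\qquad
C(a):=\sum_{j>n}a^j\!\int\zeta^{-j}d\mu=\int\frac{a\,d\mu}{\zeta-a}.
\]
Let $a=\rho\zeta_0$. If $\deg U\le n$ and $U(a)=1$, then
\[
\frac{a^{n+1}}{1-\rho^2}\,\zeta^{-n}\,\frac{1-\bar a\zeta}{\zeta-a}\,U(\zeta)^2-\frac a{\zeta-a}
\]
has no pole at $a$, and so is a trigonometric polynomial of degree at most $n$. Since $|1-\bar a\zeta|=|\zeta-a|$ on the circle, $|C(a)|\le\rho^{n+1}\lambda_n(\nu,a)/(1-\rho^2)$.

Because $\nu$ is even, $|1-i\rho_0\zeta|^2d\nu/(1+\rho_0^2)$ is a probability measure. Let $\tl\nu$ be its image under $\zeta\mapsto\zeta^2/\zeta_0^2$. Testing with polynomials $(1-i\rho_0\zeta)\,U_1(\zeta^2/\zeta_0^2)$, where $\deg U_1\le m$, gives
\[
\lambda_n(\nu,a)\le\frac{1+\rho_0^2}{|1-i\rho_0a|^2}\,\lambda_m(\tl\nu,\rho^2).
\]
Combining these estimates,
\begin{equation}\label{R}
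E_n(\alpha)\le\int R\,\lambda_m(\tl\nu,\rho^2)\,dW,\qquad
R=\frac{|1-\rho\zeta_0^2|}{1+\rho}\cdot\frac{(1+\rho^2)(1+\rho_0^2)}{(1+\rho\rho_0)^2-4\rho\rho_0z}.
\end{equation}
Let $b=4\rho/(1+\rho)^2=1-\tanh^2(y/2)$. As $4\rho\rho_0/(1+\rho\rho_0)^2\le b$,
\[
R\le\frac{\sqrt{1-4bz(1-z)}}{1-bz}\left(1+\Big(\frac{\rho-\rho_0}{1+\rho\rho_0}\Big)^2\right).
\]
Since $0\le z\le1/2$, the square of the first factor is
\[
1-\frac{2bz(1-2z)+b^2z^2}{(1-bz)^2}\le1-2b^2\gamma\le(1-b^2\gamma)^2.
\]
Also $b^2\ge1-y^2/2$ and $|\rho-\rho_0|/(1+\rho\rho_0)\le\tanh(|y-y_0|/2)$. Therefore
\[
R\le1-\gamma+\tfrac12\gamma y^2+\tfrac14(y-y_0)^2.
\]
Insert this in \eqref{R}. By Lemma \ref{lower}, the term $1-\gamma$ contributes at most $(1-\gamma)\cE$. Since $\lambda_m\,dW\le\pi^{-1}e^{-Ny}dy$, the other two terms contribute at most $\gamma/(\pi N^3)$ and $1/(4\pi N^3)$.
\end{proof}

We can now order all the extreme values.

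\begin{theorem}\label{main}
For every $n\ge2$, the local maxima $M_k=M_{n+1-k}$ and the local minima $E_n(\tau_k)=E_n(\tau_{n-k})$ satisfy
\[
M_1<M_2<\dots<M_{\lceil n/2\rceil},\qquad
E_n(\tau_1)<E_n(\tau_2)<\dots<E_n(\tau_{\lfloor n/2\rfloor}).
\]
For odd $n$, the absolute maximum of $E_n$ is attained only at $\alpha=0$. For even $n$, it is attained exactly at the two local maxima nearest to $0$.
\end{theorem}
\begin{proof}
By Proposition \ref{compare}, the first assertion reduces to $M_m<\cE$ for $n=2m+1$.

Let $n=3$, so that $\cE=1/8$. For $\alpha\in I_3$, the normalized error on $[-1,\alpha]$ is $T_3$ composed with the increasing affine map of $[-1,\alpha]$ onto $[-1,1]$. Let this map send $1$ to $1+\eta$. The alternation condition at $x=1$ gives
\[
E_3(\alpha)=\frac{4\eta}{(2+\eta)(T_3(1+\eta)+1)}=\frac{4\eta}{(2+\eta)^2(1+2\eta)^2}\le\frac{4\eta}{(2+5\eta)^2}\le\frac1{10}.
\]
So $M_1=M_3<\cE$.

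Let $m\ge2$ and suppose $M_m\ge\cE$. Take $\alpha=\alpha_m$ in Proposition \ref{upper}. By Lemma \ref{location}, $z\ge\alpha_m^2/4>z_0:=4/(9N^2)$, and $z_0\le1/36$. Since $z-\frac32z^2$ is concave on $[z_0,\frac12]$, we have $\gamma\ge\frac{23}{24}z_0$. By Lemma \ref{lower},
\[
4\gamma\,(\pi N^3\cE-1)=4\gamma N^2\,(\pi N\cE-N^{-2})>\frac{46}{27}\cdot\frac58>1.
\]
Proposition \ref{upper} now gives $M_m<\cE$, a contradiction.

We prove the assertion on minima for $E_{n-1}$, with $n\ge3$ arbitrary. For $2\le k\le n-1$, let $\beta_k\in I_k$ be the point where $t=0$. It is the $(k-1)$-st tip of $E_{n-1}$, and $E_{n-1}(\beta_k)=E_n(\beta_k)$. So we need $E_n(\beta_k)<E_n(\beta_{k+1})$ for $2\le k<n/2$. If $n=2k+1$, then $\beta_{k+1}=0$, and this has just been proved.

If $n\ge2k+2$, Corollary \ref{negt} for $k+1$ and reflection show that $t>0$ at $\alpha_{n-k}$. By Theorem \ref{concave}, on the part of $I_{n-k}$ where $t<0$ we then have $E_n\le E_n(\beta_{n-k})=E_n(\beta_{k+1})$. Letting $\alpha\downarrow\beta_k$ in Proposition \ref{compare} gives $(1+\varepsilon)E_n(\beta_k)\le E_n(\beta_{k+1})$.
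\end{proof}

The theorem identifies the extremal function in a Jackson-type inequality.

\begin{corollary}
Let $n$ be odd, and let $f$ be absolutely continuous on $[-1,1]$ with $f'$ of bounded variation. Then
\[
\min_{\deg p\le n}\ \max_{[-1,1]}|f-p|\le\tfrac12E_{n}(0)\operatorname{Var}f',
\]
with equality for $f(x)=|x|$. In particular, no convex function with Lipschitz constant $1$ has a larger minimax error than $|x|$.
\end{corollary}
\begin{proof}
Up to an affine function, $f(x)=\frac12\int|x-\alpha|\,df'(\alpha)$. Approximate the integral by $\frac12\int p_n(x;\alpha)\,df'(\alpha)$ and use $E_n(\alpha)\le E_n(0)$.
\end{proof}

\end{document}
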